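\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\scri}{\mathcal{I}}

\begin{document}
\title{\textbf{Nonlinear Stability of de Sitter Solutions in Non-local Gravity without a Cosmological Constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-local gravity model with $f(\Box^{-1}R)=f_0e^{(\Box^{-1}R)/\beta}$ and zero cosmological constant is studied in its local formulation. The vacuum de Sitter solutions, $\beta=2$, are proved to be nonlinearly stable under all small perturbations of the Cauchy data on a three-torus, with no symmetry assumed. The perturbed space-times are future complete and have a smooth conformal infinity, on which the limiting Hubble parameter generically varies from point to point. In the Bianchi I metric, de Sitter solutions are shown to be nonlinearly stable if and only if $\beta<0$ or $4/3\leqslant\beta\leqslant2$; this settles the dust case $\beta=4/3$. Except for dust and vacuum, all these stable solutions are linearly unstable at short wavelengths.
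\end{abstract}

\section{Introduction}

The discovery of cosmic acceleration~\cite{SN} has prompted a search for theories of gravity in which accelerated expansion needs no cosmological constant (see~\cite{Review} for a review). One such theory, motivated by quantum corrections, is due to Deser and Woodard~\cite{DW}, who added the term $Rf(\Box^{-1}R)$ to the Einstein--Hilbert Lagrangian. Nojiri and Odintsov~\cite{NO} rewrote it as a local theory with two scalar fields and found de Sitter solutions for $f(\eta)=f_0e^{\eta/\beta}$. The homogeneous cosmology of this model was developed in~\cite{Jhingan,Koivisto,Bamba,EPV1,EPV2,EPVZ}, and the ghost of the local formulation has been discussed in~\cite{DW2,DFS,PW}. The de Sitter solutions need no matter at $\beta=2$. For other $\beta$ they are supported by a perfect fluid with state parameter $w=-1+4/(3\beta)$.

At zero cosmological constant, $\Lambda=0$, their stability has been studied by linearizing the homogeneous equations at a fixed point. In the Friedmann--Lema\^{i}tre--Robertson--Walker (FLRW) metric the vacuum case was treated in~\cite{NO,Jhingan}. Jhingan et al.~\cite{Jhingan} also asserted stability for every $w<0$. Elizalde, Pozdeeva and Vernov~\cite{EPV1}, who considered $\beta>0$, obtained different eigenvalues, and reported stability for $4/3<\beta\leqslant2$ and instability for $\beta<4/3$ and $\beta>2$. The work closest to ours is their paper~\cite{EPV2}, which shows that $4/3<\beta\leqslant2$ remains sufficient in the Bianchi I metric. The method does not cover dust, $\beta=4/3$, for which there is no fixed point. Nor does it cover the generic de Sitter solution with $0<\beta<4/3$, which runs away from the fixed point.

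In general relativity with $\Lambda>0$ much more is known. Besides Wald's no-hair theorem for Bianchi models~\cite{Wald}, there are the theorems of Friedrich~\cite{Friedrich} and Ringstr\"om~\cite{Ringstrom} on nonlinear stability without symmetry. We know of no analogue of these for the non-local model. It cannot be taken for granted: the local formulation has a ghost, the effective Planck mass tends to zero on the vacuum solution, and in another non-local theory anisotropy has been found to grow during accelerated expansion~\cite{ZTZ}.

In this paper we prove such a theorem for the vacuum solutions (Theorem~\ref{th1}). We follow Friedrich's strategy of reducing a global problem to a finite interval of conformal time. What makes this possible is a choice of scalar fields in which the second order field equations are regular at future infinity. We also show that, in contrast to general relativity, different observers generically measure different final values of the Hubble parameter. We then find the necessary and sufficient condition for nonlinear stability in the Bianchi I metric, for all $\beta$ and all integration constants (Theorem~\ref{th2}). Finally, we show that Theorem~\ref{th1} has no linear counterpart in the rest of the interval found in~\cite{EPV2} (Theorem~\ref{th3}).

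\section{The non-local model and its de Sitter solutions}

We use the signature $(-,+,+,+)$ and the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left\{\frac{R}{2\kappa^2}\Bigl(1+f(\Box^{-1}R)\Bigr)+\mathcal{L}_{\mathrm{matter}}\right\}.
\end{equation}
Its local formulation~\cite{NO} contains the field $\eta=\Box^{-1}R$ and a Lagrange multiplier $\xi$. With $\Psi\equiv1+f(\eta)-\xi$, it reads
\begin{equation}
\label{local}
S=\int d^4x\sqrt{-g}\left\{\frac{1}{2\kappa^2}\Bigl[\Psi R-\partial_\mu\xi\,\partial^\mu\eta\Bigr]+\mathcal{L}_{\mathrm{matter}}\right\}.
\end{equation}
All our results concern the field equations of (\ref{local}):
\begin{gather}
\label{scal}
\Box\eta=R,\qquad \Box\xi=-f'(\eta)R,\\
\label{einst}
\Psi G_{\mu\nu}=\nabla_\mu\nabla_\nu\Psi-g_{\mu\nu}\Box\Psi+\partial_{(\mu}\xi\,\partial_{\nu)}\eta
-\frac12g_{\mu\nu}\partial_\rho\xi\,\partial^\rho\eta+\kappa^2T_{\mu\nu}.
\end{gather}
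By (\ref{scal}), the trace of (\ref{einst}) is
\begin{equation}
\label{trace}
(\Psi-6f')R=3f''\partial_\mu\eta\,\partial^\mu\eta+\partial_\mu\xi\,\partial^\mu\eta-\kappa^2T^\mu_{\ \mu}.
\end{equation}

We also need the Einstein frame~\cite{Koivisto}. Let $\tilde g=\Psi g/\Psi_*$, where $\Psi_*$ is a constant of the same sign as $\Psi$, and let $\varphi^A$, $A=1,2$, be any coordinates on the space of the scalar fields. Up to a divergence, the gravitational part of (\ref{local}) is
\begin{equation}
\label{EF}
\frac{\Psi_*}{2\kappa^2}\int d^4x\sqrt{-\tilde g}\left[\tilde R-\gamma_{AB}\,\tilde g^{\mu\nu}\partial_\mu\varphi^A\partial_\nu\varphi^B\right],
\qquad
\gamma=\frac{3\,d\Psi^2}{2\Psi^2}-\frac{d\Psi\,d\eta}{\Psi}+\frac{f'}{\Psi}\,d\eta^2.
\end{equation}
The field-space metric $\gamma$ is nondegenerate exactly when $\Psi\neq6f'$.

From now on
\begin{equation}
f(\eta)=f_0e^{\eta/\beta},\qquad m\equiv\frac4\beta,\qquad w=\frac m3-1 .
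\end{equation}
For $m\neq2$ the matter is a perfect fluid with density $\rho$ and pressure $w\rho$. For $m=2$ there is no matter, either in the background or in the perturbations. The equations are unchanged when $f_0$, $\Psi$ and $\rho$ are multiplied by a common nonzero constant. We therefore set $f_0=1$ and allow $\rho$ to have either sign.

Up to a shift of time, the expanding de Sitter solutions are~\cite{EPV1}
\begin{equation}
\label{dS}
\begin{gathered}
a=e^{H_0t},\qquad \eta=-4H_0t,\qquad \kappa^2\rho=3(2-m)H_0^2a^{-m},\\
\Psi=\frac{6-m}{3-m}\,a^{-m}+c\,a^{-3}\quad(m\neq3),\qquad
\Psi=(3H_0t+c)\,a^{-3}\quad(m=3),
\end{gathered}
\end{equation}
with arbitrary $H_0>0$ and $c$. We perturb them at any time $t_1$ such that $\Psi$ and $\Psi-6f'$ have no zeros for $t\geqslant t_1$; at such zeros the equations cannot be solved for the highest derivatives. Since $6f'=\frac32ma^{-m}$ and
\begin{equation}
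\label{d}
d_m\equiv\frac{6-m}{3-m}-\frac{3m}{2}=\frac{3m^2-11m+12}{2(3-m)}\neq0\qquad(m\neq3),
\end{equation}
every sufficiently late $t_1$ is allowed. The one exception is $m=6$, $c=0$, where $\Psi\equiv0$. There we shall use only FLRW perturbations, for which $\Psi\neq6f'$ is enough.

\section{Stability of the vacuum solutions without symmetry}

\subsection{Field equations regular at infinity}

Let $\beta=2$. We define new fields $u$, $v$ and fix the Einstein frame by
\begin{equation}
\label{uv}
u=e^{\eta/4},\qquad \Psi=4u^2\Phi,\qquad \Phi\equiv1+uv,\qquad \tilde g=u^2\Phi\,g .
\end{equation}
(A similar rescaling by $e^{\eta/2}$ appears, for a different non-local model, in~\cite{Barvinsky}.) For $u>0$ and $\Phi>0$ this is an invertible pointwise change of variables, so the old and new Euler--Lagrange equations are equivalent. We insert $d\Psi/\Psi=2du/u+d\Phi/\Phi$, $d\eta=4du/u$ and $f'/\Psi=1/(8\Phi)$ into (\ref{EF}). The poles at $u=0$ cancel:
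\begin{equation}
\label{gamma}
\gamma=\frac{3\,d\Phi^2}{2\Phi^2}+\frac{2\,du}{u\Phi}\,(d\Phi-v\,du)
=\frac{2\,du\,dv}{1+uv}+\frac{3\,(u\,dv+v\,du)^2}{2(1+uv)^2}.
\end{equation}
The determinant equals $-(1+4uv)/\Phi^3$. Hence $\gamma$ is analytic and nondegenerate on the domain $\mathcal{T}=\{1+4uv>0\}$, which contains the whole line $u=0$. With $\varphi=(u,v)$, the field equations are
\begin{equation}
\label{wm}
\tilde R_{\mu\nu}=\gamma_{AB}\,\partial_\mu\varphi^A\partial_\nu\varphi^B,\qquad
\tilde\Box\varphi^A+\Gamma^A_{BC}(\varphi)\,\tilde g^{\mu\nu}\partial_\mu\varphi^B\partial_\nu\varphi^C=0,
\end{equation}
where $\Gamma^A_{BC}$ are the Christoffel symbols of $\gamma$. They make sense for either sign of $u$.

In the conformal time $\tau=-e^{-H_0t}/H_0$, the solutions (\ref{dS}) become
\begin{equation}
\label{bg}
\tilde g=(1-H_0v_0\tau)(-d\tau^2+d\mathbf{x}^2),\qquad u=-H_0\tau,\qquad v=v_0\equiv c/4 .
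\end{equation}
We let $\mathbf{x}$ range over a flat torus $\mathbb{T}^3$ of any size. The half-line $t\geqslant t_1$ corresponds to $\tau_1\leqslant\tau<0$. Because $\Psi-6f'=u^2(1+4uv)$, the fields (\ref{bg}) lie in $\mathcal{T}$ for $\tau_1\leqslant\tau\leqslant0$, and hence on $[\tau_1,\tau_2]$ for some $\tau_2>0$. By analyticity, (\ref{bg}) solves (\ref{wm}) on the compact slab $[\tau_1,\tau_2]\times\mathbb{T}^3$, which extends beyond $t=+\infty$.

\subsection{Global existence and late-time behaviour}

Cauchy data consist of the spatial metric and the scalar fields, measured in the Sobolev norm $W^{5,2}$, together with the extrinsic curvature and the normal derivatives of the scalar fields, measured in $W^{4,2}$. Data are always assumed to be smooth and to satisfy the constraint equations. We use Cauchy stability in the following form.

\medskip
\noindent(CS) \emph{Take a smooth solution of (\ref{wm}) with values in $\mathcal{T}$, defined on a compact slab foliated by spacelike tori. There are $\varepsilon_0,C>0$ such that any data on a boundary leaf, at distance $\varepsilon<\varepsilon_0$ from those of this solution, have a smooth development on the whole slab. Its distance from the given solution is at most $C\varepsilon$, both in $W^{5,2}\times W^{4,2}$ on every leaf and in $C^2$ on the slab.}
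\medskip

The usual proof applies, although $\gamma$ is indefinite. Impose the wave gauge relative to the given metric. The difference $U$ between the unknown $(\tilde g_{\mu\nu},\varphi^A)$ and the given solution then obeys
\begin{equation}
\tilde g^{\mu\nu}\partial_\mu\partial_\nu U=\mathcal{N}(\tau,\mathbf{x},U,\partial U),\qquad \mathcal{N}(\tau,\mathbf{x},0,0)=0,
\end{equation}
with smooth $\mathcal{N}$. The metric $\gamma$ enters only through $\mathcal{N}$. Local existence, uniqueness, energy estimates and the continuation criterion for such systems~\cite{HKM,RingBook} give the solution and the bound $C\varepsilon$ on a finite time interval. The gauge condition propagates by the Bianchi identity, because the second equation in (\ref{wm}) makes the scalar stress tensor divergence-free for any signature of $\gamma$. The same reduction shows that developments are unique up to diffeomorphism.

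Now take data for (\ref{scal})--(\ref{einst}) at a small distance $\varepsilon$ from the de Sitter data at $t_1$. The map (\ref{uv}) turns them into data for (\ref{wm}) at distance $O(\varepsilon)$ from those of (\ref{bg}). By (CS) they have a development on $[\tau_1,\tau_2]\times\mathbb{T}^3$ with
\begin{equation}
\label{close}
u=-H_0\tau+O(\varepsilon),\qquad \hat g\equiv\tilde g/\Phi=-d\tau^2+d\mathbf{x}^2+O(\varepsilon)\qquad\mbox{in }C^2 .
\end{equation}
Thus $u$ decreases with $\tau$ and changes sign, and $\scri=\{u=0\}$ is a smooth spacelike graph $\tau=\tau_*(\mathbf{x})$, with $\tau_*=O(\varepsilon)$ in $C^1$. On $\mathcal{M}=\{\tau_1\leqslant\tau<\tau_*(\mathbf{x})\}$ the fields
\begin{equation}
g=u^{-2}\hat g,\qquad\eta=4\ln u,\qquad\Psi=4u^2\Phi
\end{equation}
solve the original Cauchy problem, and $\scri$ is a smooth conformal boundary.

Put $h=(-\hat g^{\mu\nu}\partial_\mu u\,\partial_\nu u)^{1/2}$, so that $h=H_0+O(\varepsilon)$ in $C^1$, and let $H_\infty$ be the restriction of $h$ to $\scri$. The conformal transformation law of the curvature (compare~\cite{Mazzeo} for the Riemannian case) gives
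\begin{equation}
\label{riem}
R^{\mu\nu}{}_{\rho\sigma}=2h^2\delta^{\mu}_{[\rho}\delta^{\nu}_{\sigma]}
+4u\,\delta^{[\mu}_{[\rho}\hat\nabla^{\nu]}\hat\nabla_{\sigma]}u+u^2\hat R^{\mu\nu}{}_{\rho\sigma}
=2h^2\delta^{\mu}_{[\rho}\delta^{\nu}_{\sigma]}+O(\varepsilon u).
\end{equation}
These mixed components are unchanged by a rescaling of the frame, so the estimate also holds in a $g$-orthonormal frame adapted to the slices.

Consider a future inextendible causal geodesic of $g$ in $\mathcal{M}$, with affine parameter $\lambda$ and tangent of square $-\epsilon_0$, where $\epsilon_0=0$ or $1$. It is a causal curve of $\hat g$ in a compact slab, so it has an end point $p\in\scri$. Along it $A\equiv1/u$ increases to infinity. The transformation law of the connection yields
\begin{equation}
\nabla_\mu\nabla_\nu A=-h^2A\,g_{\mu\nu}-A^2\hat\nabla_\mu\hat\nabla_\nu u .
\end{equation}
By (\ref{close}) and causality, the coordinate components of the tangent are bounded by $C|du/d\lambda|=CA_\lambda/A^2$, where $A_\lambda=dA/d\lambda$. Contracting twice with the tangent, we obtain
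\begin{equation}
\label{geod}
\frac{d(A_\lambda^2)}{dA}=2\frac{d^2A}{d\lambda^2}=2\epsilon_0h^2A+O(A^{-2})\,A_\lambda^2 .
\end{equation}
Since $A^{-2}$ is integrable at infinity, Gronwall's inequality gives $A_\lambda=O(A)$. So $A$ cannot become infinite at finite $\lambda$, and the geodesic is future complete. In particular, $\mathcal{M}$ is the entire future development of the data.

For a timelike geodesic, insert $h=H_\infty(p)+O(1/A)$ and $A_\lambda=O(A)$ into (\ref{geod}). This gives $A_\lambda^2=H_\infty(p)^2A^2+O(A)$, that is, $d\ln A/d\lambda=H_\infty(p)+O(1/A)$. Hence $A$ grows exponentially, the error term is integrable, and $u\,e^{H_\infty(p)\lambda}$ has a positive limit.

\subsection{The final Hubble parameter}

To see which functions $H_\infty$ occur, we pose data for (\ref{wm}) on $\scri$. There $u=0$ and $\gamma=2\,du\,dv+\frac32v^2du^2$. The derivative of $u$ along the future unit normal is $-H_\infty$, and we call that of $v$ by $\pi$. Let bars refer to the induced metric and let $K_{ij}$ be the extrinsic curvature for $\tilde g$. The constraints are
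\begin{equation}
\label{con}
\bar R+K^2-K_{ij}K^{ij}=\frac32v^2H_\infty^2-2H_\infty\pi,\qquad
\bar\nabla^jK_{ij}-\partial_iK=-H_\infty\partial_iv .
\end{equation}
The first can always be solved for $\pi$. The second involves the scalar fields only through $H_\infty\,dv$.

If $v$ is constant on $\scri$, as it is for (\ref{bg}), we may therefore replace $H_\infty$ by any smooth function close to it in $W^{4,2}$, and adjust $\pi$. If $H_\infty$ is constant and $v$ is not, we replace the pair $(v,H_\infty)$ by $\bigl(v+\nu v^2,\ H_\infty/(1+2\nu v)\bigr)$ with small $\nu\neq0$, and adjust $\pi$. This preserves $H_\infty\,dv$ and makes $H_\infty$ nonconstant.

In both cases we apply (CS) backwards in time to the slab between $\tau=\tau_1$ and $\scri$. It is foliated by the spacelike graphs that interpolate linearly between its two boundaries. The result is a small change of the data at $t_1$ which produces the new $H_\infty$. Data with nonconstant $H_\infty$ are thus dense. They also form an open set, since by (CS) the difference $\max H_\infty-\min H_\infty$ depends continuously on the data. We have proved our main result.

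\begin{theorem}
\label{th1}
Let $\beta=2$, and fix a de Sitter solution (\ref{dS}) on $\mathbb{T}^3$ and an allowed time $t_1$. There are $\varepsilon_0,C>0$ such that all vacuum data at distance $\varepsilon<\varepsilon_0$ from its data at $t_1$ have the following properties.
\begin{enumerate}
\item The future development is causally geodesically complete. It has a smooth spacelike conformal infinity $\scri$, with conformal factor $e^{\eta/4}$.
\item There is a smooth function $H_\infty$ on $\scri$, with $|H_\infty-H_0|\leqslant C\varepsilon$, such that along any timelike geodesic with proper time $\lambda$ and end point $p$,
\[
R^{\mu\nu}{}_{\rho\sigma}=H_\infty(p)^2\left(\delta^\mu_\rho\delta^\nu_\sigma-\delta^\mu_\sigma\delta^\nu_\rho\right)+O\left(e^{-H_\infty(p)\lambda}\right).
\]
\end{enumerate}
Every smooth function sufficiently close to $H_0$ in $W^{4,2}$ occurs as $H_\infty$, and $H_\infty$ is nonconstant for an open and dense set of these data.
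\end{theorem}

The last effect can be displayed explicitly. On the line $v=0$ we have $\gamma_{uu}=0$ and $\Gamma^A_{uu}=0$. Therefore every Ricci-flat $\tilde g$ and every positive solution of $\tilde\Box u=0$ give an exact solution $g=\tilde g/u^2$, $\eta=4\ln u$, $\xi=1-3u^2$. For flat $\tilde g$ and $|\nu|<1$,
\begin{equation}
u=-H_0\left(\tau+\frac\nu k\sin k\tau\cos kx_1\right)\qquad\mbox{gives}\qquad H_\infty=H_0(1+\nu\cos kx_1).
\end{equation}

\section{Stability in the Bianchi I metric}

\subsection{Equations of motion}

We return to arbitrary $\beta$ and write
\begin{equation}
ds^2=-dt^2+a^2(t)\sum_{i=1}^3e^{2\alpha_i(t)}dx_i^2,\qquad\sum_i\alpha_i=0,\qquad H=\frac{\dot a}{a},\qquad\sigma^2=\sum_i\dot\alpha_i^2 .
\end{equation}
Then $R=6\dot H+12H^2+\sigma^2$, and (\ref{einst}) is equivalent to~\cite{EPV2}
\begin{gather}
\label{E00}
\left(\frac{\sigma^2}{2}-3H^2\right)\Psi+\frac12\dot\xi\dot\eta-3H\dot\Psi+\kappa^2\rho=0,\\
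\label{Eij}
\frac{d}{dt}\left[a^3(\dot\Psi+2H\Psi)\right]=(1-w)\kappa^2a^3\rho,\qquad
\frac{d}{dt}\left[a^3\Psi\dot\alpha_i\right]=0 .
\end{gather}
We call a solution (\ref{dS}) \emph{stable} if, for every $\varepsilon>0$, all Bianchi I solutions with sufficiently close data at $t_1$ exist for $t\geqslant t_1$ and satisfy $|H-H_0|+|\sigma|<\varepsilon$ there. This definition refers only to the geometry, so a change of the constant $c$ does not count as an instability.

Introduce
\begin{equation}
\begin{gathered}
b=\ln a+\frac\eta4,\qquad B=\dot b,\qquad\cH=H+2B,\qquad Q=a^3\Psi,\\
E=a^3f=a^{3-m}e^{mb},\qquad D=Q-\frac32mE,\qquad r=\kappa^2a^3\rho\propto a^{3-m}.
\end{gathered}
\end{equation}
We have $\dot\eta=-4(H-B)$, $a^3\dot\xi=3HQ-\dot Q-mE(H-B)$, and $\sigma=\sigma_0/Q$ with constant $\sigma_0$. The equation $\Box\eta=R$ and the constraint (\ref{E00}) become
\begin{gather}
\label{eH}
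\dot\cH=-6HB-\frac{\sigma^2}{2},\\
\label{eQ}
\cH\dot Q=\left(6HB+\frac{\sigma^2}{2}\right)Q+2mE(H-B)^2+r .
\end{gather}
By (\ref{eH}), $R=12H^2-12\dot B-36HB-2\sigma^2$, while (\ref{trace}) reads
\[
DR=-(3m^2+4m)E(H-B)^2+4(H-B)(3HQ-\dot Q)+(4-m)r .
\]
Writing $(H-B)\dot Q=\cH\dot Q-3B\dot Q$ and using (\ref{eQ}), we find
\[
12(D\dot B+B\dot Q)=mr+3mE\left[(m+4)(H-B)^2-6H^2+18HB+\sigma^2\right].
\]
Since $\dot E=[(3-m)H+mB]E$, this is
\begin{equation}
\label{eB}
\frac{d}{dt}(DB)=\frac m4\left\{\frac r3+E\left[(m-2)\cH^2+(12-9m)B^2+\sigma^2\right]\right\}.
\end{equation}
For $\cH\neq0$ the constraint only fixes $\dot Q$, so the initial values of $b$, $B$, $\cH$, $Q$, $\sigma$ and, if $m\neq2$, of $r$ are free. A solution can be continued as long as these quantities stay finite and $\cH$, $D$, $Q$ stay away from zero. The condition on $Q$ is not needed when $\sigma_0=0$.

\subsection{The case $\beta\neq4/3$}

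We use the time $s$, with $ds=\cH\,dt$, and the variables
\begin{equation}
x=\frac B\cH,\qquad y=\frac QE,\qquad z=\frac{r}{E\cH^2},\qquad\Sigma=\frac\sigma\cH .
\end{equation}
Equations (\ref{eH}) and (\ref{eQ}) give
\begin{equation}
\begin{gathered}
\theta\equiv\frac{d\ln\cH}{ds}=-6x+12x^2-\frac{\Sigma^2}{2},\qquad
\Delta\equiv\frac{d\ln(E\cH)}{ds}=\theta+3-m+3(m-2)x,\\
P\equiv\frac{1}{E\cH}\frac{d(Q\cH)}{ds}=2m(1-3x)^2+z .
\end{gathered}
\end{equation}
Together with (\ref{eB}), this leads to the autonomous system
\begin{equation}
\label{sys}
\begin{gathered}
\left(y-\frac{3m}2\right)\frac{dx}{ds}=-\left(P-\frac{3m}2\Delta\right)x+\frac m4\left[\frac z3+m-2+(12-9m)x^2+\Sigma^2\right],\\
\frac{dy}{ds}=P-\Delta y,\qquad\frac{dz}{ds}=-(mx+2\theta)z,\qquad\frac{d\Sigma}{ds}=-\frac Py\,\Sigma .
\end{gathered}
\end{equation}
On the de Sitter solutions $x=\Sigma=0$, $z=z_0\equiv3(2-m)$ and $y=y_0+c\,a^{m-3}$, where $y_0=(6-m)/(3-m)$.

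For $m<3$ they all tend to the fixed point $y=y_0$. The linearization there is block triangular. The variables $y$ and $\Sigma$ each give the eigenvalue $m-3$, and the remaining block is
\begin{equation}
\label{lin}
\frac{dx}{ds}=(m-3)x+\frac{m}{12d_m}(z-z_0),\qquad\frac{dz}{ds}=3(2-m)(12-m)x,
\end{equation}
with $d_m>0$ defined in (\ref{d}). Its characteristic equation,
\begin{equation}
\label{char}
\lambda^2+(3-m)\lambda+\frac{m(m-2)(12-m)}{4d_m}=0,
\end{equation}
agrees with the linear system of~\cite{EPV1}.

\emph{The ranges $m<0$ and $2\leqslant m<3$.} All eigenvalues have negative real parts; at $m=2$ the variable $z$ is absent and all of them equal $-1$. By Lyapunov's theorem the fixed point is exponentially stable. A sufficiently small perturbation follows the de Sitter solution into any prescribed neighbourhood of this point. Hence $x$, $\Sigma$ and $\int|\theta|\,ds$ are as small as we wish, and $x$, $\Sigma$, $\theta$ decay exponentially. So $H=(1-2x)\cH$ stays close to $H_0$ and converges, and the solution is stable.

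\emph{The range $0<m<2$.} Take $\Sigma=0$. Equation (\ref{char}) has one positive and one negative root, so the fixed point is a hyperbolic saddle. By (\ref{lin}), the unstable eigenvector has a nonzero $x$-component. Choose a point with $x\neq0$ on each branch of the local unstable manifold. There are arbitrarily small perturbations off the stable manifold, and by the Hartman--Grobman theorem they pass arbitrarily close to one of these two points. Thus $|x|$ reaches a positive value independent of the size of the perturbation.

On the other hand, (\ref{eH}) now reads $\dot\cH=-3H(\cH-H)$. If $|H-H_0|<\varepsilon$ for all $t\geqslant t_1$ and $|\cH-H_0|<\varepsilon$ initially, then the second inequality persists, and $|x|\leqslant\varepsilon/(H_0-\varepsilon)$. For small $\varepsilon$ this is a contradiction, so the solution is unstable.

\emph{The range $m>3$.} Take $\Sigma=0$ and, at first, $c\neq0$. In the variables $x$, $q=1/y$ and $\hat z=z/y$ the de Sitter solution tends to the origin. With $\hat P=2m(1-3x)^2q+\hat z$, system (\ref{sys}) becomes
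\begin{equation}
\begin{gathered}
\left(1-\frac{3m}2q\right)\frac{dx}{ds}=-\left(\hat P-\frac{3m}2\Delta q\right)x+\frac m4\left[\frac{\hat z}3+\left(m-2+(12-9m)x^2\right)q\right],\\
\frac{dq}{ds}=(\Delta-\hat P)q,\qquad\frac{d\hat z}{ds}=(\Delta-\hat P-mx-2\theta)\hat z .
\end{gathered}
\end{equation}
The eigenvalues at the origin are $0$, $3-m$, $3-m$. The line $q=\hat z=0$ consists of fixed points and is a centre manifold. By Shoshitaishvili's reduction theorem~\cite[Sec.~5.1]{Kuz}, a flow near a fixed point is topologically equivalent to the product of the flow on the centre manifold and a linear hyperbolic flow. Here this is a trivial flow on a line times a two-dimensional sink.

Consequently, every orbit starting near the origin tends to a point $(x_\infty,0,0)$, and $x_\infty\neq0$ for a dense set of orbits. On these orbits $\theta\to-6x_\infty(1-2x_\infty)\neq0$, so $H$ tends to zero or to infinity. Evolution over a finite time is a local diffeomorphism. Hence such solutions exist with data at $t_1$ arbitrarily close to the de Sitter data.

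This argument used only $D\neq0$ for $t\geqslant t_1$. That holds for every $c<0$, because $D/E=d_m+c\,a^{m-3}$ and $d_m<0$. The data with $c=0$ are limits of data with $c<0$, so the solution with $c=0$ is unstable as well.

\subsection{The case $\beta=4/3$}

For dust, $m=3$, we have $E=e^{3b}$ and $r$ is constant. In place of a fixed point we use an integral of motion and an almost monotone quantity.

Equations (\ref{Eij}) and (\ref{scal}) give $\frac{d}{dt}(\dot Q-HQ)=r$ and $\frac{d}{dt}(a^3\dot\xi)=\frac34ER$, where $R=4(\dot H-\dot B)+12H(H-B)$. Adding three times the first relation to the second, we get
\[
\frac{d}{dt}\left[\dot Q-3E(H-B)\right]=\frac32r+\frac92E(H-B)^2 .
\]
By (\ref{eH}) and (\ref{eB}), the derivative of $6DB+9E\cH$ is the same. Therefore
\begin{equation}
\label{j}
j=6QB+12E(\cH-3B)-\dot Q
\end{equation}
is conserved. For $M=e^{6b}\cH$ and $V=e^{-6b}Q$, equations (\ref{eH}) and (\ref{j}) become
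\begin{equation}
\label{MV}
\dot M=e^{6b}\left(12B^2-\frac{\sigma_0^2}{2Q^2}\right),\qquad
\dot V=e^{-6b}\left[12e^{3b}\left(Me^{-6b}-3B\right)-j\right].
\end{equation}
Eliminating $\dot Q$ between (\ref{eQ}) and (\ref{j}), we obtain
\begin{equation}
\label{energy}
12DB^2=F(M,b)+\frac{\sigma_0^2}{2Q},\qquad F(M,b)\equiv jMe^{-6b}-6M^2e^{-9b}+r .
\end{equation}

Choose the unit and the origin of time so that the de Sitter solution has $H_0=1$ and $Q=3t$. On this solution $b=B=0$, $M=1$, $j=9$, $r=-3$, and
\[
\dot V=3,\qquad F=F_b=0,\qquad F_M=-3,\qquad F_{bb}=-162 .
\]
By continuous dependence on finite intervals, we may start at a fixed time $t_2\geqslant10$. Suppose that the data there, including $j$, $r$ and $\sigma_0$, differ from the de Sitter values by at most $\delta$. Fix a box $|b|,|B|,|M-1|\leqslant\delta_0$ so small that, for all small $\delta$, we have in it $2\leqslant\dot V\leqslant4$, $F_M\leqslant-2$ and $F_{bb}\leqslant-100$.

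While the solution stays in the box, $2t\leqslant V\leqslant4t$. Hence $t\leqslant D\leqslant Q\leqslant5t$ if $\delta_0$ is small. The first equation in (\ref{MV}) then gives $M\geqslant1-C\delta$, with $C$ independent of $t$ and $\delta$. Taylor's formula gives
\[
F(M,b)\leqslant F(1,b)-2|M-1|+C\delta,\qquad F(1,b)\leqslant C\delta-50b^2 .
\]
Inserting these bounds into (\ref{energy}), we find
\begin{equation}
\label{bound}
12tB^2+50b^2+2|M-1|\leqslant C\delta .
\end{equation}
For small $\delta$ the solution therefore never reaches the boundary of the box. It exists for all $t\geqslant t_2$, with $|H-1|\leqslant C\sqrt\delta$ and $|\sigma|\leqslant\delta/t$. This proves stability.

We next show that $H$ converges. By (\ref{MV}), the bounded function $M$ is nondecreasing up to an integrable term. So it has a limit $M_\infty$, and $\int^\infty B^2dt<\infty$. Define $b_\infty=O(\delta)$ by $r+3M_\infty^2e^{-9b_\infty}=0$, and put $\zeta=b-b_\infty$. Equation (\ref{eB}) gives
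\[
\frac{d}{dt}(DB)=\frac{|r|}{4}\left(e^{-9\zeta}-1\right)+o(1),\qquad\mbox{so that}\qquad
\zeta\frac{d}{dt}(DB)\leqslant-\zeta^2+o(1).
\]
On the other hand, the integral
\[
\int_{t_2}^T\frac\zeta t\,\frac{d}{dt}(DB)\,dt=\left[\frac{\zeta DB}{t}\right]_{t_2}^T-\int_{t_2}^T\frac{DB^2}{t}\,dt+\int_{t_2}^T\frac{\zeta DB}{t^2}\,dt
\]
is bounded in $T$, because $D\leqslant5t$, $B=O(t^{-1/2})$ and $B^2$ is integrable. It follows that $\int_{t_2}^T(\zeta^2+tB^2)\,dt/t=o(\ln T)$. Hence $\zeta^2+tB^2\to0$ along some sequence of times tending to infinity.

Along this sequence (\ref{energy}) yields $F(M_\infty,b_\infty)=0$. The identity $F_b+6F=6(r+3M^2e^{-9b})$ then shows that $F_b(M_\infty,b_\infty)=0$, so $F(M_\infty,b)\leqslant-50\zeta^2$. Using (\ref{energy}) once more, we get
\[
12tB^2+50\zeta^2\leqslant F(M,b)-F(M_\infty,b)+\frac{\sigma_0^2}{2Q}\longrightarrow0 .
\]
Thus $H=Me^{-6b}-2B$ converges. The results of this section can be collected as follows.

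\begin{theorem}
\label{th2}
A de Sitter solution (\ref{dS}) is nonlinearly stable in the Bianchi I metric if and only if
\[
\beta<0\qquad\mbox{or}\qquad 4/3\leqslant\beta\leqslant2,
\]
whatever the values of $H_0>0$ and $c$. In these cases, for all nearby solutions, $H$ tends to a constant and $\sigma\to0$. The convergence is exponential for $\beta\neq4/3$, whereas for $\beta=4/3$ a nonzero shear is of exact order $1/t$. For all other $\beta$ the solution is already unstable in the FLRW metric.
\end{theorem}

For dust, the slow decay of the shear means that the functions $\alpha_i$ grow like $\ln t$, although the three expansion rates tend to a common limit.

\section{Inhomogeneous perturbations of solutions with matter}

A barotropic fluid with $w<0$ has an imaginary speed of sound, which is a familiar source of instability~\cite{FM}. Here we verify that the coupling to $\eta$ and $\xi$ does not remove it.

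Let $m<3$ and $m\neq2$, so that $\rho\neq0$, $w<0$ and $w\neq-1$. Fix a compact interval of conformal time that starts at $\tau_1$ and lies in $\tau<0$. In this section a prime means $d/d\tau$. We consider linear scalar perturbations proportional to $e^{i\mathbf{k}\cdot\mathbf{x}}$, with Einstein-frame metric
\[
\tilde g=\tilde a^2\left[-(1+2\psi)d\tau^2+(1-2\psi)d\mathbf{x}^2\right].
\]
There is no anisotropic stress at first order, so the traceless spatial Einstein equations hold identically. Let $\chi=\delta\rho/\rho$, and let $k\vartheta$ be the divergence of the fluid velocity. The fluid moves in the metric $g$, whose temporal and spatial potentials are $\psi_-$ and $\psi_+$, where $\psi_\pm=\psi\pm\delta\Psi/(2\Psi)$. Its equations are~\cite{MB}
\begin{equation}
\label{fluid}
\chi'=-(1+w)(k\vartheta-3\psi_+'),\qquad
\vartheta'=\frac{w}{1+w}k\chi-(1-3w)\frac{a'}{a}\vartheta+k\psi_- .
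\end{equation}
Since $\gamma$ is nondegenerate, the scalar field equations and the $0i$ and $00$ Einstein equations have the form
\begin{gather}
\label{evol}
\delta\varphi''+k^2\delta\varphi=\ell_1(\delta\varphi',\delta\varphi,\chi,\psi,\psi'),\qquad
\psi'=\ell_2(\psi,\delta\varphi,\vartheta/k),\\
\label{poisson}
k^2\psi=\ell_3(\delta\varphi',\delta\varphi,\chi,\psi,\psi'),
\end{gather}
where the $\ell_i$ are linear, with smooth coefficients independent of $k$.

Put $Y=(\delta\varphi',k\delta\varphi,\chi,\vartheta)$. For large $k$ we may prescribe $Y(\tau_1)$ freely, find $\psi(\tau_1)$ from (\ref{poisson}), and evolve by (\ref{fluid}) and (\ref{evol}). This solves all the linearized equations. Indeed, the spatial part of the Bianchi identity gives the spatial trace equation, and its temporal part is then a homogeneous linear equation for the error in (\ref{poisson}).

For large $k$, equations (\ref{evol}) and (\ref{poisson}) give $\psi=O(|Y|/k^2)$ and $\psi'=O(|Y|/k)$. Consequently
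\begin{equation}
Y'=\bigl(k\mathsf{A}+O(1)\bigr)Y,
\end{equation}
where the constant matrix $\mathsf{A}$ is diagonalizable, with eigenvalues $\pm i$ (twice each) and $\pm\sqrt{-w}$. In an eigenbasis write $Y=(Y_+,Y_\perp)$, where $Y_+$ belongs to $+\sqrt{-w}$, and set $N=|Y_+|^2-|Y_\perp|^2$. For large $k$, and as long as $N>0$,
\[
N'\geqslant2k\sqrt{-w}\,|Y_+|^2-C\left(|Y_+|^2+|Y_\perp|^2\right)\geqslant2\left(k\sqrt{-w}-C\right)N .
\]
Starting from $Y_\perp=0$, we arrive at the following statement. It is not a gauge effect, since the longitudinal gauge is completely fixed for $k\neq0$.

\begin{theorem}
\label{th3}
Let $\beta<0$, or $\beta>4/3$ with $\beta\neq2$. On any such interval and for all large $k$, the equations linearized at (\ref{dS}) have nonzero solutions with
\[
|Y(\tau)|\geqslant C^{-1}e^{k\sqrt{-w}\,(\tau-\tau_1)}|Y(\tau_1)|,
\]
where $C$ does not depend on $k$. In particular, no Sobolev norm of the initial perturbation bounds its $L^2$ norm at any later time.
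\end{theorem}

\section{Conclusions}

We have studied the stability of the de Sitter solutions of the exponential non-local model at $\Lambda=0$. For the vacuum solutions, the variables (\ref{uv}) make the field equations regular at future infinity. This extends the linear Bianchi I result of~\cite{EPV2} to nonlinear stability without any symmetry, in spite of the indefinite kinetic term. Every freely falling observer ends in a de Sitter geometry, but generically its curvature depends on the observer.

In the Bianchi I metric, the sufficient condition $4/3<\beta\leqslant2$ of~\cite{EPV2} is replaced by the necessary and sufficient condition $\beta<0$ or $4/3\leqslant\beta\leqslant2$. This confirms the assertion of~\cite{Jhingan} for $\beta<0$, and the opposite conclusion of~\cite{EPV1} for $\beta>2$. By Theorems~\ref{th2} and~\ref{th3}, every de Sitter solution with $\beta\neq2,\,4/3$ is unstable under either homogeneous or short-wavelength perturbations. Inhomogeneous perturbations of the dust solution remain undecided.

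Our results are classical and refer to the local formulation. A retarded definition of $\Box^{-1}$ selects particular solutions of the local equations~\cite{DW2}. The stability statements apply to those of them that come close enough to de Sitter data, whereas the unstable perturbations need not belong to that class. Theorem~\ref{th3} also assumes that the equation of state holds for the perturbations of the fluid.

\end{document}
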